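\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\S{\mathfrak{S}}
\def\Z{\mathbb{Z}}
\def\id{\operatorname{id}}
\def\Des{\operatorname{Des}}
\def\jdt{\operatorname{jdt}}
\def\last{\operatorname{end}}
\def\ch{\operatorname{ch}_{\uparrow}}
\def\chd{\operatorname{ch}_{\downarrow}}
\def\lo{\mathsf{L}}
\def\mi{\mathsf{M}}
\def\hi{\mathsf{H}}

\title[Growth diagrams and separated descents]{A short proof of the growth diagram rule for Schubert structure constants with separated descents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

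\begin{abstract}
Huang and Pylyavskyy showed that the Schubert structure constants of two permutations with separated descents count certain growth diagrams. We give a short proof of their rule that uses neither pipe dreams nor tableaux. A three-case check on a single square shows that the top row of such a diagram determines its bottom row. The rule then follows from Monk's formula by linearity.
\end{abstract}

\maketitle

\section{Introduction}

A product of two Schubert classes in the cohomology of the flag variety is a nonnegative integer combination of Schubert classes. The coefficients $c_{w,v}^u$, called \emph{Schubert structure constants}, can be read from the expansion $\S_w\S_v=\sum_u c_{w,v}^u\S_u$ of a product of Schubert polynomials. A central task of Schubert calculus is to find natural objects that they count.

If $w$ and $v$ have their only descent at the same position, the Littlewood--Richardson rule does this. Kogan \cite{Kog} allowed one of the two permutations to have further descents, all on one side of that position. Other rules for his case are due to Knutson and Yong \cite{KY} and to Lenart \cite{Len}, who extended the growth diagram form of jeu de taquin to chains of permutations. More generally, $w$ and $v$ have \emph{separated descents} if no descent of $v$ comes after a descent of $w$. Here there are puzzle rules \cite{KZJ,FGX} and a tableau rule \cite{Hua}, and Huang and Pylyavskyy \cite[Theorem 4.1]{HP22} proved that $c_{w,v}^u$ counts Lenart's growth diagrams. Formulas for arbitrary $w$ and $v$, in terms of quite different objects, have recently been given by Spink and Tewari \cite{ST} and by Lam \cite{Lam}.

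The proof in \cite{HP22} constructs two insertion algorithms on bumpless pipe dreams together with their inverses, and shows by a long analysis of tile configurations that the two insertions commute. The later formulation of the rule with plactic biwords \cite{HP23} rests on the same commutativity theorem. Lenart's proof of his special case relies on Beligan's plactic theory of chains and on another long case analysis.

In this paper we prove the rule of Huang and Pylyavskyy (Theorem~\ref{thm:rule}) by working with the growth diagrams alone. We prove it for all the boundary chains allowed in \cite[Remark 4.1]{HP22}, and we correct a slip in the definition of one particular chain (Remark~\ref{rmk:slip}). There are two steps. First, a local operation shrinks a growth diagram by one row or one column, and induction shows that the top row determines the bottom row. Second, this makes the count of diagrams a linear function of $\S_v$. By Monk's rule this function agrees with multiplication by $\S_w$ on products of the linear forms $x_1+\cdots+x_l$, and such products span. The only case analysis is the one in Section~\ref{sec:comm}. We assume neither the Pieri rule nor the Littlewood--Richardson rule. The theorems of \cite{HP22} on bumpless pipe dreams are not used, and are not reproved.

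The local operation has known sources. Along one edge it is the reverse of a local rule in the sense of Fomin \cite{Fom} for the weak and strong Bruhat orders, of the kind studied in \cite{LLMS,LS}. Closest to it is the local rule of Huang and Nguyen \cite[Section 2.3]{HN} for right insertion on bumpless pipe dreams. Our left jump is essentially their rule for a single simple reflection, run backwards, and our right jump is its mirror image. The idea that two commuting operations explain the separated descent rule is from \cite{HP22}, and using insertion to show that rectification is well defined is classical \cite[Chapter 7, Appendix 1]{EC2}. What we add is that the commutativity can be stated and checked on one square of permutations, and that linearity makes a model for the monomials of $\S_w$ unnecessary.

\section{Background}

\subsection{Permutations and their words}
Permutations lie in $S_\infty=\bigcup_N S_N$. We write $\ell(\pi)$ for the length of $\pi$, $t_{ab}$ for the transposition of $a$ and $b$, and $s_g=t_{g,g+1}$. Let $\Des(\pi)=\{i:\pi(i)>\pi(i+1)\}$, and let $d_1(\pi)$ and $d_2(\pi)$ be its smallest and largest elements.

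The \emph{word} of $\pi$ is the sequence of \emph{letters} $\pi^{-1}(1)\,\pi^{-1}(2)\cdots$. Thus $i\in\Des(\pi)$ if and only if the letter $i+1$ precedes the letter $i$. Passing from $\pi$ to $\pi t_{ab}$ exchanges the letters $a$ and $b$. Passing from $\pi$ to $s_g\pi$ exchanges the letters in positions $g$ and $g+1$. We call the space between these positions \emph{gap $g$}. It is \emph{inverted} if the letter on its left is larger than the letter on its right, that is, if $\ell(s_g\pi)=\ell(\pi)-1$. Clearly
\begin{equation}\label{eq:weak}
\Des(s_g\pi)\subseteq\Des(\pi)\quad\text{if gap $g$ of $\pi$ is inverted.}
\end{equation}

We use two standard facts about Bruhat order \cite[Chapter 2]{BB}.
\begin{itemize}
\item Let $a<b$. Then $\ell(\pi t_{ab})>\ell(\pi)$ if and only if $a$ precedes $b$ in the word of $\pi$. In that case $\pi t_{ab}$ covers $\pi$ if and only if no letter $c$ with $a<c<b$ stands between them. We call this the \emph{cover criterion}.
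\item An interval of length two has exactly two middle elements.
\end{itemize}
A cover $\pi\lessdot\pi t_{ab}$ with $a\le k<b$ is a \emph{$k$-cover}, written $\pi\lessdot_k\pi t_{ab}$. By a \emph{chain} we mean a mixed $k$-chain $\mathbf c=(\pi_0\lessdot_{k_1}\pi_1\lessdot_{k_2}\cdots\lessdot_{k_m}\pi_m)$. Its \emph{labels} $k_1,\dots,k_m$ are part of the data, and we put $\last(\mathbf c)=\pi_m$.

\subsection{Schubert polynomials}
We need only the following; see \cite{Mac}. The polynomials $\S_\pi$ form a basis of $\Z[x_1,x_2,\dots]$, with $\S_{\id}=1$. If $\Des(\pi)\subseteq[1,p]$, then $\S_\pi\in\Z[x_1,\dots,x_p]$. Finally, with $\omega_k=x_1+\cdots+x_k$, Monk's rule \cite{Monk} says that
\[\omega_k\S_\pi=\sum_{\pi\lessdot_k\sigma}\S_\sigma .\]

\subsection{Lenart's growth diagrams}
A \emph{square} with labels $k,l$ is a quadruple $(\delta,\pi,\rho,\sigma)$ such that $\delta\lessdot_l\pi\lessdot_k\sigma$ and $\delta\lessdot_k\rho\lessdot_l\sigma$. We draw it as
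\[\begin{tikzcd}
\pi \arrow[r,no head,"k"] & \sigma \arrow[d,no head,"l"]\\
\delta \arrow[u,no head,"l"] \arrow[r,no head,"k"'] & \rho
\end{tikzcd}\]
Put $A=\{\tau:\delta\lessdot_l\tau\lessdot_k\sigma\}$ and $B=\{\tau:\delta\lessdot_k\tau\lessdot_l\sigma\}$. The square is a \emph{growth square} if $\pi\ne\rho$ or $|A|=1$. This is the local rule of \cite{Len,HP22}: $\pi$ is the middle element of $[\delta,\sigma]$ other than $\rho$ whenever the labels allow it, and $\pi=\rho$ otherwise.

A \emph{growth diagram} with horizontal labels $k_1,\dots,k_m$ and vertical labels $l_1,\dots,l_n$ is an array $(\pi_{i,j})_{0\le i\le m,\,0\le j\le n}$ with $\pi_{0,0}=\id$, $\pi_{i-1,j}\lessdot_{k_i}\pi_{i,j}$ and $\pi_{i,j-1}\lessdot_{l_j}\pi_{i,j}$, all of whose unit squares are growth squares. The index $i$ increases to the right and $j$ increases upward. The next lemma is due to Lenart \cite{Len}; we include a proof.

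\begin{lemma}\label{lem:fill}
Fix $\delta,\sigma,k,l$. Then $|A|=|B|$, and the growth squares define a bijection between $A$ and $B$. Hence any left column and top row that together form a chain from $\id$ extend to a unique growth diagram. The same holds for a bottom row and a right column.
\end{lemma}

\begin{proof}
By Monk's rule, $|A|$ and $|B|$ both equal the coefficient of $\S_\sigma$ in $\omega_k\omega_l\S_\delta$. This number is at most $2$. If it is $1$, the element of $A$ is matched with the element of $B$. If it is $2$, then $A=B$ and each element is matched with the other one. Diagrams are now filled in one square at a time.
\end{proof}

The left column of the diagram with bottom row $\mathbf c$ and right column $\mathbf d$ is denoted by $\jdt_{\mathbf c}(\mathbf d)$.

\section{The Left and Right Jumps}

\begin{defn}
A \emph{mark} on a permutation $\sigma$ is either an inverted gap of its word or the symbol $*$. If $\sigma$ carries the mark $g$, we write $\sigma'=s_g\sigma$, where $s_*=\id$.
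\end{defn}

We will move marks down the edges of a growth diagram. Given a vertical label $l$, call the letters $\le l$ \emph{low}. Given a horizontal label $k$, call the letters $>k$ \emph{high}. We write $\lo$ for any low letter and $\hi$ for any high letter, and draw a mark as a bar.

\begin{defn}
Let $\tau\lessdot\sigma$ be a labeled vertical or horizontal edge, and let $g$ be a mark on $\sigma$. We \emph{transport} it to $\tau$ as follows. If $\sigma'\ne\tau$, the mark \emph{stays} equal to $g$. If $\sigma'=\tau$, the edge exchanges the two letters at gap $g$, and the mark \emph{jumps} within the word of $\tau$.
\begin{enumerate}[(1)]
\item On a vertical edge it jumps left over a maximal run of low letters:
\[x\,\lo\cdots\lo\,|\,y\quad\longmapsto\quad x\,|\,\lo\cdots\lo\,y\qquad(x,y\text{ not low}).\]
\item On a horizontal edge it jumps right over a maximal run of high letters:
\[y\,|\,\hi\cdots\hi\,x\quad\longmapsto\quad y\,\hi\cdots\hi\,|\,x\qquad(x,y\text{ not high}).\]
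\end{enumerate}
If there is no letter $x$, because the run is an initial or a final segment of the word, then the mark becomes $*$ and we say that the edge \emph{collapses}.
\end{defn}

The run is nonempty and $y$ is as described, because the edge is an $l$-cover in (1) and a $k$-cover in (2). The mark $*$ always stays.

\begin{prop}\label{prop:edge}
Transport a mark $g$ from $\sigma$ to $\tau$.
\begin{enumerate}[(a)]
\item The result is a mark on $\tau$. If the edge collapses, then $\tau'=\sigma'$. Otherwise $\tau'\lessdot\sigma'$ is a cover with the same label as $\tau\lessdot\sigma$.
\item The mark jumps if and only if $g$ is not a mark on $\tau$.
\item For a horizontal edge with a given label, $\sigma$ and its mark are determined by $\tau$, the mark on $\tau$, and $\sigma'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is clear if $g=*$ or if the edge collapses. Suppose that $g\ne*$ stays, and write $\sigma=\tau t_{ab}$ with $a<b$. The two letters at gap $g$ of $\sigma$ are not the pair $b,a$, so $b$ still precedes $a$ in $s_g\sigma$. Therefore $s_g\tau=s_g\sigma t_{ab}$ has length less than $\ell(s_g\sigma)=\ell(\tau)$. So $g$ is a mark on $\tau$, and $\tau'\lessdot\sigma'$ again exchanges $a$ and $b$. After a jump without collapse, the new gap of $\tau=\sigma'$ reads $x\,|\,\lo$ with $x>l$, or $\hi\,|\,x$ with $x\le k$. This gives the claim.

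(b) A mark that stays is a mark on $\tau$ by (a). If it jumps, then $s_g\tau=\sigma$, so gap $g$ of $\tau$ is not inverted.

(c) If $\sigma'\ne\tau$, then $g$ is the mark on $\tau$. If $\sigma'=\tau$, then $g$ is the left end of a maximal run of high letters of $\tau$. This is the run that ends at the mark on $\tau$, or the final run if that mark is $*$. In both cases $\sigma=s_g\sigma'$.
\end{proof}

For $l\le k$, let $W_{l,k}=\{\pi:\Des(\pi)\subseteq[l,k]\}$. The following theorem is the one technical point of the paper. It is proved in Section~\ref{sec:comm}.

\begin{thm}\label{thm:comm}
Let $(\delta,\pi,\rho,\sigma)$ be a growth square with labels $k\ge l$ and corners in $W_{l,k}$. Transporting a mark from $\sigma$ to $\delta$ through $\pi$ or through $\rho$ gives the same result. Moreover, either exactly two edges collapse and they are opposite, or no edge collapses and $(\delta',\pi',\rho',\sigma')$ is a growth square with the same labels.
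\end{thm}

\begin{ex}
Below is the growth diagram of \cite[Example 4.3]{HP22}, with every permutation replaced by its word. The horizontal labels are $3,4,4,4$ from the left, and the vertical labels are $3,2,2$ from the bottom. We mark gap $1$ in the top right corner and transport the mark. Words without a bar carry $*$.
\[\begin{array}{ccccc}
143|25 & 413|25 & 415|23 & 45|123 & 5|4123\\[2pt]
14|235 & 4|1235 & 4|1253 & 4|1523 & 5|1423\\[2pt]
12435 & 14235 & 14253 & 14523 & 15423\\[2pt]
12345 & 12435 & 12453 & 12543 & 15243
\end{array}\]
The five edges between the two middle rows collapse. After the letters at each bar are exchanged, these rows coincide, and a growth diagram with three rows remains.
\end{ex}

\section{Growth Diagrams}

Call a growth diagram \emph{separated} if its labels satisfy
\begin{equation}\label{eq:sep}
l_n\le\cdots\le l_1\le k_1\le\cdots\le k_m .
\end{equation}
We first check that Theorem~\ref{thm:comm} applies to each square of such a diagram; compare \cite[Corollary 4.1]{HP22}.

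\begin{lemma}\label{lem:des}
If $\tau\lessdot_r\sigma$, then $\Des(\sigma)\subseteq\Des(\tau)\cup\{r\}$. Hence, in a separated growth diagram, the square with labels $k_i,l_j$ has its corners in $W_{l_j,k_i}$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau t_{ab}$ with $a\le r<b$. A new descent $c$ arises only if the letter $c=a$ moves right past $c+1$, or the letter $c+1=b$ moves left past $c$. By the cover criterion, either event forces $(a,b)=(c,c+1)$, so $c=r$. For the second claim, each corner is reached from $\id$ by a chain with labels in $[l_j,k_i]$.
\end{proof}

The next statement says that rectification does not depend on the order of the slides. A special case is part of \cite[Theorem 3.8]{Len}.

\begin{prop}\label{prop:top}
The bottom row of a separated growth diagram is determined by its top row.
\end{prop}

\begin{proof}
Let $G=(\pi_{i,j})$ be separated and let $u=\pi_{m,n}$. The top row determines $m$ and $n=\ell(\pi_{0,n})$, and the claim is trivial if either is zero. We assume $m,n\ge1$ and induct on $m+n$.

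Mark the first inverted gap of $u$, and transport the mark down and to the left to every entry of $G$. By Theorem~\ref{thm:comm}, the result does not depend on the paths used. The only mark on $\id$ is $*$, so every path from $u$ to $\id$ contains exactly one collapsed edge.

By a \emph{strip} we mean all edges $\pi_{i-1,j}\lessdot\pi_{i,j}$ for one fixed $i$, or all edges $\pi_{i,j-1}\lessdot\pi_{i,j}$ for one fixed $j$. Opposite edges of a square collapse together, so the collapsed edges form a union of strips. Every path from $u$ to $\id$ meets every strip, so they form exactly one strip. In the array $(\pi'_{i,j})$ the two sides of this strip are equal. Identifying them gives a growth diagram $G'$, by Proposition~\ref{prop:edge}(a) and Theorem~\ref{thm:comm}. Its labels are those of $G$ with one omitted, so it is separated.

The top row of $G$ determines its own marks, and determines which of its edges collapses, if any. It therefore determines the top row of $G'$, and by induction the bottom row of $G'$. From the latter we obtain $\pi'_{0,0},\dots,\pi'_{m,0}$, by repeating the appropriate entry if an edge of the top row collapsed. Starting from $\pi_{0,0}=\id$ with the mark $*$, Proposition~\ref{prop:edge}(c) now recovers $\pi_{1,0},\dots,\pi_{m,0}$ and their marks in turn.
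\end{proof}

\subsection{The up-chain and the down-chain}\label{sec:chains}
We define two chains from $\id$ recursively, by giving their last steps. For $w\ne\id$, let $b$ be the largest index with $w(b)\ne b$. The \emph{up-chain} $\ch(w)$ ends with
\[s_{w(b)}w\lessdot_{b-1}w .\]
For $v\ne\id$, let $a$ be the smallest index with $v(a)\ne a$. The \emph{down-chain} $\chd(v)$ ends with
\[s_{v(a)-1}v\lessdot_a v .\]
The predecessor of $w$ fixes all indices greater than $b$, and that of $v$ fixes all indices less than $a$. So the labels $k_i$ of $\ch(w)$ weakly increase and the labels $l_j$ of $\chd(v)$ weakly decrease. The first steps of the two chains end at $s_{k_1}$ and $s_{l_1}$, so \eqref{eq:weak} gives $k_1\in\Des(w)$ and $l_1\in\Des(v)$. Thus \eqref{eq:sep} holds whenever $d_1(w)\ge d_2(v)$.

\subsection{The separated descent rule}

\begin{thm}[{Huang--Pylyavskyy \cite[Theorem 4.1 and Remark 4.1]{HP22}}]\label{thm:rule}
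Let $\mathbf c$ be a chain from $\id$ to $w$ with labels $k_1,\dots,k_m$, and let $\mathbf e$ be a chain from $\id$ to $v$ with labels $l_1,\dots,l_n$. Assume \eqref{eq:sep}. Then $c_{w,v}^u$ is the number of growth diagrams with bottom row $\mathbf c$, left column $\mathbf e$ and top right entry $u$. This is also the number of chains $\mathbf d$ from $w$ to $u$ with $\jdt_{\mathbf c}(\mathbf d)=\mathbf e$. In particular, if $d_1(w)\ge d_2(v)$, one may take $\mathbf c=\ch(w)$ and $\mathbf e=\chd(v)$.
\end{thm}

\begin{proof}
The two counts agree by Lemma~\ref{lem:fill}. Choose $p\ge1$ with $l_j\le p\le k_i$ for all $i,j$. Call a chain from $\id$ \emph{admissible} if its labels are weakly decreasing and at most $p$. For an admissible chain $\mathbf f$, put
\[F(\mathbf f)=\sum_G\S_{u(G)},\]
where $G$ runs over the growth diagrams with bottom row $\mathbf c$ and left column $\mathbf f$, and $u(G)$ is the top right entry. We must show that $F(\mathbf e)=\S_w\S_v$.

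By Lemma~\ref{lem:fill}, the diagrams with left column $\mathbf f$ and horizontal labels $k_1,\dots,k_m$ correspond to their top rows, which are all the chains from $\last(\mathbf f)$ with these labels. These diagrams are separated. By Proposition~\ref{prop:top}, the top row alone decides whether the bottom row is $\mathbf c$. Hence $F(\mathbf f)$ depends only on $\last(\mathbf f)$. Since the Schubert polynomials form a basis, there is a linear operator $\Phi$ on $\Z[x_1,x_2,\dots]$ with
\[\Phi(\S_{\last(\mathbf f)})=F(\mathbf f)\quad\text{for every admissible }\mathbf f .\]

Let $p\ge r_1\ge\cdots\ge r_q\ge1$. Let $\mathbf f$ run over the chains from $\id$ with labels $r_1,\dots,r_q$, and let $\mathbf d$ run over the chains from $w$ with the same labels. Then
\[\Phi(\omega_{r_1}\cdots\omega_{r_q})=\sum_{\mathbf f}F(\mathbf f)=\sum_{\mathbf d}\S_{\last(\mathbf d)}=\omega_{r_1}\cdots\omega_{r_q}\S_w .\]
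The outer equalities are Monk's rule. The middle one is Lemma~\ref{lem:fill}, by which the diagrams with bottom row $\mathbf c$ correspond to their right columns.

The products $\omega_{r_1}\cdots\omega_{r_q}$ span $\Z[\omega_1,\dots,\omega_p]=\Z[x_1,\dots,x_p]$, so on this ring $\Phi$ is multiplication by $\S_w$. Lemma~\ref{lem:des} applied to $\mathbf e$ gives $\Des(v)\subseteq[1,p]$, so the ring contains $\S_v$. Therefore $F(\mathbf e)=\Phi(\S_v)=\S_w\S_v$.
\end{proof}

\begin{rmk}\label{rmk:slip}
Our up-chain is that of \cite{HP22}. In our down-chain the predecessor of $v$ is $vt_{aj}$ for the \emph{largest} $j$ with $vt_{aj}\lessdot v$, whereas the definition printed in \cite{HP22} takes the \emph{smallest} such $j$. That chain also has weakly decreasing labels. So Theorem~\ref{thm:rule} covers it whenever $l_1\le d_2(v)$, an inequality that is asserted and used in \cite{HP22}.

With the smallest $j$, however, this inequality can fail, and so can the rule. For $w=v=312$ the printed definitions give the bottom row $123\lessdot_1 213\lessdot_2 312$ and the left column $123\lessdot_2 132\lessdot_1 312$. In one-line notation,
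\[\begin{array}{ccc}
3124&4123&4213\\
1324&3124&3214\\
1234&2134&3124
\end{array}\]
is a growth diagram with this boundary, although $\S_{312}^2=x_1^4=\S_{51234}$. Replacing ``smallest'' by ``largest'' repairs the definition, as shown in Section~\ref{sec:chains}.
\end{rmk}

\section{Commutativity of Left and Right Jumps}\label{sec:comm}

It remains to prove Theorem~\ref{thm:comm}. Fix $l\le k$, and write $\mi$ for a letter that is neither low nor high. A permutation lies in $W_{l,k}$ exactly when its low letters appear in increasing order and so do its high letters. In particular,
\begin{equation}\label{eq:nomark}
\text{in $W_{l,k}$, a gap that follows an $\lo$ or precedes an $\hi$ is not inverted.}
\end{equation}

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}[(a)]
\item A $k$-cover in $W_{l,k}$ that moves a low letter changes two adjacent letters $\lo\hi$ into $\hi\lo$.
\item A square in $W_{l,k}$ with labels $k,l$ and with $\pi=\rho$ is a growth square if and only if the covers $\delta\lessdot\pi$ and $\pi\lessdot\sigma$ move a common letter. In that case $\delta,\pi,\sigma$ differ only in three consecutive positions, where they read
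\begin{equation}\label{eq:domino}
\lo\lo\hi,\ \lo\hi\lo,\ \hi\lo\lo\qquad\text{or}\qquad\lo\hi\hi,\ \hi\lo\hi,\ \hi\hi\lo .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cover exchanges a low letter $a$ with a high letter $b$ to its right. A letter standing between them would be less than $a$ or greater than $b$. Then two low letters or two high letters would be out of order.

(b) Each of the two covers is both a $k$-cover and an $l$-cover. By (a), $\pi=s_g\delta$ and $\sigma=s_h\pi$ for some $g\ne h$, and each step changes $\lo\hi$ into $\hi\lo$. The other middle element of $[\delta,\sigma]$ is $s_h\delta$. If $|g-h|\ge2$, the steps have no common letter and $s_h\delta\in A$, so $|A|=2$. If $|g-h|=1$, they have a common letter and we get \eqref{eq:domino}. Then $s_h$ exchanges two low or two high letters of $\delta$, so $s_h\delta\notin A$ and $|A|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
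Let $g$ be the mark on $\sigma$. At most one edge collapses on each of the two routes. Suppose the routes agree and no edge collapses. Then $(\delta',\pi',\rho',\sigma')$ is a square in $W_{l,k}$, by Proposition~\ref{prop:edge}(a) and \eqref{eq:weak}. To see that it is a growth square, we need only check that $\pi'\ne\rho'$ or that its two covers move a common letter.

There is also a symmetry. Place the square in $S_N$ with $N>k$, reverse all words, and replace each letter $a$ by $N+1-a$. This turns $r$-covers into $(N-r)$-covers and $W_{l,k}$ into $W_{N-k,N-l}$. If we also interchange horizontal and vertical edges, it preserves growth squares, because $|A|=|B|$. It interchanges low and high letters, and left and right jumps.

\medskip
\textbf{Case 1 ($\sigma'$ is neither $\pi$ nor $\rho$).} Both $\pi$ and $\rho$ receive the mark $g$. By Proposition~\ref{prop:edge}(b), it jumps on both edges leading to $\delta$ or on neither. If it jumped on both, then $\pi=s_g\delta=\rho$. By \eqref{eq:domino}, gap $g$ of $\sigma$ would lie between two low letters or two high letters, contrary to \eqref{eq:nomark}. So all four corners are multiplied by $s_g$, and each edge exchanges the same letters as before. If $\pi\ne\rho$, then $\pi'\ne\rho'$. If $\pi=\rho$, the two covers still move a common letter.

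\medskip
\textbf{Case 2 ($\sigma'=\pi=\rho$).} By symmetry we may assume that $\delta,\pi,\sigma$ read $\lo\hi\hi$, $\hi\lo\hi$, $\hi\hi\lo$ in positions $g-1,g,g+1$. Let $h$ be the gap at the right end of the run of high letters of $\delta$ containing position $g+1$, with $h=*$ if this is the final run. Through $\pi$, the mark jumps right to $h$ and then stays. Through $\rho$, it jumps left to $g-1$, so that $\rho'=\delta$, and then it jumps right to $h$. If $h=*$, the two horizontal edges collapse. Otherwise $\pi'=s_h\pi\ne s_{g-1}\pi=\rho'$.

\medskip
\textbf{Case 3 ($\sigma'$ is exactly one of $\pi$ and $\rho$).} By symmetry we may assume $\sigma'=\rho\ne\pi$. Then $\pi$ receives the mark $g$. Let $h+1,\dots,g$ be the positions of the maximal run of low letters of $\rho$ that ends at position $g$. Then $\rho$ receives the mark $h$, where the mark $0$ is read as $*$.

\smallskip
(i) Suppose $\rho'\ne\delta$. The route through $\rho$ ends at $h$. By Lemma~\ref{lem:shape}(a), the passage from $\rho$ down to $\delta$ either moves no low letter, or changes $\hi\lo$ into $\lo\hi$ at a gap other than $h$. So positions $h+1,\dots,g$ of $\delta$ still hold low letters, and position $h$, if $h>0$, does not. By \eqref{eq:nomark} and Proposition~\ref{prop:edge}(b), the mark $g$ jumps on the edge from $\pi$ to $\delta$, and it lands at $h$. If $h=0$, the two vertical edges collapse. Otherwise $\pi'=\delta\ne\rho'$.

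\smallskip
In the two remaining subcases $\rho'=\delta$. Then $h\ge1$, and by Lemma~\ref{lem:shape}(a) positions $h,\dots,g+1$ read
\[\rho:\ \hi\,\lo\,\lo^{g-h-1}\,y,\qquad\qquad\delta:\ \lo\,\hi\,\lo^{g-h-1}\,y,\]
where $y$ is not low.

\smallskip
(ii) Suppose $g\ge h+2$. On the edge from $\rho$ to $\delta$, the mark jumps right from $h$ to $h+1$. Position $g$ of $\delta$ holds a low letter, so as in (i) the mark $g$ jumps left on the edge from $\pi$ to $\delta$. It also lands at $h+1$. Now $\pi'=\rho'=\delta$, and $\delta',\pi',\sigma'$ read $\lo\lo\hi$, $\lo\hi\lo$, $\hi\lo\lo$ in positions $h,h+1,h+2$. The two covers move the same high letter.

\smallskip
(iii) Suppose $g=h+1$, so that $\delta,\rho,\sigma$ read $\lo\hi y$, $\hi\lo y$, $\hi y\lo$. If $y$ were high, $(\delta,\rho,\rho,\sigma)$ would be a growth square by Lemma~\ref{lem:shape}(b), and Lemma~\ref{lem:fill} would give $\pi=\rho$. So $y=\mi$, and the other middle element $\pi$ of $[\delta,\sigma]$ reads $\mi\hi\lo$. The two routes are
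\[\hi\mi|\lo\ \to\ \mi\hi|\lo\ \to\ \lo\hi|\mi\qquad\text{and}\qquad\hi\mi|\lo\ \to\ \hi|\lo\mi\ \to\ \lo\hi|\mi .\]
They agree. Finally $\pi'$ reads $\mi\lo\hi$ and $\rho'$ reads $\lo\hi\mi$, so $\pi'\ne\rho'$.
\end{proof}

\end{document}
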